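\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cF{\mathcal{F}}

\title{Forcing and avoiding perfect matchings in complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the strict $(1:b)$ Avoider--Enforcer perfect matching game, Avoider claims exactly one edge of a graph per turn, Enforcer claims exactly $b$, and Avoider loses if her edges contain a perfect matching. We show that on the balanced complete bipartite graph with $n$ vertices both threshold biases of this game have order $n/\log\log\log n$. The bounds available before had orders $n/\log n$ and $n$. The same answer holds on balanced complete $r$-partite graphs for every fixed $r\ge2$, and for the Hamiltonicity game when $r$ is a large constant.

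Enforcer's strategy shares its broad outline with a method of Anastos for building perfect matchings on-line. A cheap robust structure takes care of most vertices. The others may attach to vertices that are already in use, and the conflicts are removed afterwards.
\end{abstract}

\section{Introduction}
Let $G$ be a graph on $n$ vertices and let $b\ge1$. In the \emph{strict $(1:b)$ Avoider--Enforcer game} on $G$, two players take turns claiming free edges of $G$ until none is left. Avoider claims exactly one edge per turn. Enforcer claims exactly $b$, or all free edges if fewer remain. Either player may start. Enforcer wins the \emph{perfect matching game} if Avoider's final graph has a perfect matching, and the \emph{Hamiltonicity game} if it has a Hamilton cycle. The outcome need not be monotone in $b$, so Hefetz, Krivelevich and Szab\'o \cite{HKS} defined two threshold biases. The lower one, $f^-$, is the largest integer such that Enforcer wins for all $b\le f^-$. The upper one, $f^+$, is the largest $b$ for which he wins.

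On $K_n$ the thresholds are linear in $n$ for connectivity \cite{HKS} and for minimum degree one \cite{BB}. For perfect matchings, the lower bound in \cite{HKS} has order $n/\log n$. Krivelevich and Szab\'o \cite{KS} then showed that Enforcer can force a Hamilton cycle when $b\le(1-o(1))n/\log n$. This is sharp under the monotone rules, where the players may claim extra edges \cite{HKSS}. Under the strict rules, these papers leave a gap between $n/\log n$ and the trivial upper bound of order $n$; see also the survey \cite{K}. The same gap is present on the complete bipartite graph, where Hall's theorem and the potential method of \cite{HKS} give $n/\log n$. We know of no non-trivial strategy for Avoider on that board. Which of the two orders is the right one?

We show that neither is. Let $T_r(n)$ be the complete $r$-partite graph on $n$ vertices with parts as equal as possible. Logarithms are natural, and throughout
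$$\ell=\log\log\log n.$$

\begin{theorem}\label{thm:main}
There are constants $c>0$ and $r_0$ such that for every fixed $r\ge2$ and all large even $n$, the perfect matching game on $T_r(n)$ satisfies
$$\frac{cn}{\log\log\log n}\le f^-\le f^+\le\frac{n}{\log\log\log n}.$$
If $r\ge r_0$, the same holds for the Hamiltonicity game for all large $n$.
\end{theorem}

The problem was first considered in \cite{HKS} on the board $K_n$, which Theorem \ref{thm:main} does not cover: Avoider's strategy needs a large independent set. Both bounds come from more general statements. We write $N(S)$ for the set of vertices outside $S$ that have a neighbor in $S$.

\begin{theorem}\label{thm:avoider}
Let $n$ be large and let $G$ be an $n$-vertex graph with an independent set of size at least $n/\log n$. If $b\ge n/\ell$, then Avoider can ensure that her final graph has an independent set $S$ with $|N(S)|<|S|$.
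\end{theorem}

\begin{theorem}\label{thm:enforcer}
For every $\gamma>0$ and integer $C\ge1$ there are $\delta,c>0$ such that the following holds for every $\eta>0$ and all large $n$. Let $G$ be an $n$-vertex graph of minimum degree at least $\gamma n$, and let $b\le cn/\ell$. On any board containing $E(G)$, Enforcer can ensure that the graph formed by Avoider's edges in $G$
\begin{itemize}
\item[(a)] satisfies $|N(S)|\ge C|S|$ for all $S\subseteq V(G)$ with $|S|\le\delta n$, and
\item[(b)] has an edge between any two disjoint sets $X,Y$ with $e_G(X,Y)\ge\eta n^2$.
\end{itemize}
\end{theorem}

\begin{remark}
On $T_r(n)$ Enforcer can force minimum degree one for all $b\le n/5$: he gives each vertex $b+1$ edges of its own and applies Lemma \ref{lem:reduction}. So the threshold for perfect matchings is not governed by isolated vertices.
\end{remark}

The two-part outline of Enforcer's strategy loosely follows Anastos \cite{A}, who builds Hamilton cycles and perfect matchings in a controlled random graph process. There, an absorbing core and a greedy phase deal cheaply with almost all vertices. A remaining vertex is allowed to attach almost anywhere, including to vertices in use, and the structure is then rerouted to make room for it. Here an expanding set covers most vertices, and some conflicts among the rest are resolved along trees of polylogarithmic size. The main new ingredient, for both players, is a binary search among about $\log\log n$ scales.

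Section 2 reduces Enforcer's task to a simpler game. Theorem \ref{thm:enforcer} is proved in Section 3, and Theorems \ref{thm:avoider} and \ref{thm:main} in Section 4. Section 5 contains some remarks. We use the Chernoff bound in the following form.

\begin{lemma}\label{lem:chernoff}
If $X$ is binomial with mean $\mu$ and $0\le\epsilon\le1$, then $\Pr(|X-\mu|>\epsilon\mu)\le2e^{-\epsilon^2\mu/3}$.
\end{lemma}

\section{The discarding game}
The \emph{discarding game} with modulus $q$ is played on a finite set $W$. In each round Enforcer first \emph{discards} any elements he likes from $W$, subject to leaving a number of elements divisible by $q$. If $W$ is now empty, the game ends. Otherwise Avoider \emph{picks} an element, which is removed from $W$. Divisibility arguments like the next one are common for strict games; see \cite{FKN,HKS}.

\begin{lemma}\label{lem:reduction}
Suppose that $b+1$ divides $q$, and that in the discarding game on $W$ Enforcer can force the set of picks to have some increasing property. Then he can force Avoider's set to have this property in the strict $(1:b)$ game on any board containing $W$.
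\end{lemma}

\begin{proof}
There is $t\in\{1,\dots,b+1\}$ such that, modulo $b+1$, the number of free elements is $t$ before each turn of Avoider and $t-1$ before each turn of Enforcer. Enforcer simulates the discarding game. Until it ends, he keeps a set $W'\subseteq W$ of free elements with $|W\setminus W'|=b+1-t$. Thus $|W'|\equiv t\pmod{b+1}$ and $W'\neq\emptyset$.

On his turn the number of free elements outside $W'$ is $-1$ modulo $b+1$, so he can claim $b$ of them. When Avoider claims an element of $W'$, he treats it as her pick and makes his discards. He then replaces $W'$ by a subset of $W'\cap W$ of the required size. He never claims an element of the current $W'$, so the real game does not end before the simulated one. All picks belong to Avoider.
\end{proof}

Enforcer can play discarding games on disjoint sets simultaneously, by answering each pick in the set where it was made.

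The next lemma is a version of the potential argument of Erd\H{o}s and Selfridge \cite{ES}, as adapted in \cite{HKS}. The elements of a finite set $\Omega$ are initially \emph{open}, and may cease to be open at any time. Two steps alternate. Enforcer \emph{marks} $h$ open elements one at a time (fewer if they run out), and then Avoider \emph{hits} an open element. Marked and hit elements are no longer open.

\begin{lemma}\label{lem:potential}
Let $\cF$ be a family of at most $4^n$ subsets of $\Omega$. Enforcer can ensure that, at all times, every member of $\cF$ with no hit element has at most $3hn$ marked elements.
\end{lemma}

\begin{proof}
Give a set with no hit element and $j$ marked elements the weight $(1+1/h)^j$, and give the other sets weight $0$. Let $\omega(e)$ be the total weight of the sets containing $e$. Enforcer always marks an open element $e$ with the least $\omega(e)$. This raises the total weight by $\omega(e)/h$.

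The element $e^*$ that is hit next was open during these $h$ markings, and $\omega(e^*)$ did not decrease during them. So the hit removes at least as much weight as the markings added. Hence the total weight is at most $4^n$ at the start and after every hit. Since $(1+1/h)^h\ge2$, a set with no hit element never has more than $2hn+h$ marked elements.
\end{proof}

For Hamilton cycles we use the following result of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov. It is not needed for perfect matchings.

\begin{theorem}[\cite{DMMPS}]\label{thm:expander}
For every sufficiently large $C$, a graph on $n\ge3$ vertices is Hamiltonian if $|N(X)|\ge C|X|$ whenever $|X|<n/(2C)$, and there is an edge between any two disjoint sets of size at least $n/(2C)$.
\end{theorem}

\section{Forcing an expander}
In this section we prove Theorem \ref{thm:enforcer}. We may assume $\gamma\le1$. Put
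$$d=3C+3,\qquad \delta=\frac{\gamma}{1000d^2},\qquad p=\lceil\gamma n/4\rceil.$$
The constant $c$ is fixed at the end. Let $q$ be a multiple of $b+1$ with $cn/\ell\le q\le3cn/\ell$. By Lemma \ref{lem:reduction} it suffices to play the discarding game on $E(G)$ with modulus $q$.

Give each edge of $G$ at random either to a set $E_0$ or to one of its two endpoints, with probability $1/3$ each. By Lemma \ref{lem:chernoff}, there is an outcome in which every vertex owns at least $p$ edges and $E_0$ has at least $\eta n^2/4$ edges between every pair $X,Y$ as in (b). Discard edges so that every vertex owns exactly $p$.

On $E_0$ Enforcer applies Lemma \ref{lem:potential} to the sets $E_0(X,Y)$ with $h=\lfloor\eta n/40\rfloor$, treating picks as hits. In each round he discards the marked edges, and fewer than $q$ more for divisibility. There are $O(n)$ rounds, so only $O(nq)=o(n^2)$ unmarked edges are discarded. Since $3hn+o(n^2)<\eta n^2/4$, every one of these sets is hit. This gives (b).

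The owned edges are used for (a). The \emph{box} $B_v$ is the set of vertices $w$ such that the edge $vw$ is owned by $v$ and is still in play. We call its elements \emph{hubs}, and we identify a box with its index. To \emph{finish} a box is to discard all of it. A box that has not been finished is \emph{live}.

The strategy has four phases. Phase 1 deals with all but $2\delta n$ vertices. The remaining boxes need essentially distinct hubs, and the difficulty is that discarding a used hub from other boxes destroys divisibility. At a cost of $O(q)$ hubs per box, Enforcer can roughly square the proportion of live boxes. Doing only this would cost about $q\log\log n$ in total, so he does it only for the first and the last $O(\ell)$ squarings, in Phases 2 and 4. Phase 3 covers the range in between, and each box takes part in only $O(\ell)$ of its scales.

\subsection*{Phase 1}
At the start every vertex is \emph{active}. Enforcer applies Lemma \ref{lem:potential} with $h=\lfloor\delta p/24\rfloor$. The elements are the pairs $(v,w)$ with $w\in B_v$, and for all $X,Y\subseteq V(G)$ the family $\cF$ contains the set of those pairs that lie in $X\times Y$. A pair is open while it is in play and $v$ is active. A pick of an open pair is a hit. Let $\Gamma(X)$ be the set of all $w$ such that $(v,w)$ has been hit for some $v\in X$.

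\begin{algorithm}[H]
\caption{Phase 1, which stops as soon as at most $\delta n$ vertices are active}
\begin{enumerate}
\item At the start and after every hit, mark $h$ pairs and discard them.
\item A vertex $v$ stops being active as soon as $\lceil p/4\rceil$ of its pairs have been marked or hit. Let $A$ be the set of vertices accepted so far. If $|\Gamma(S)|\ge d|S|$ for all $S\subseteq A\cup\{v\}$ with $|S|\le\delta n$, then \emph{accept} $v$ and finish it. Otherwise \emph{reject} it.
\item Once a hub is picked from a rejected box, discard it from all boxes that are or later become rejected. Finish a box that has had $d$ picks since its rejection.
\item In each round, restore divisibility by discarding fewer than $q$ hubs from the active box that has been used least often for this purpose.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:phase1}
During Phase 1 every live box keeps at least $p/2$ hubs. At its end at most $2\delta n$ boxes are live.
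\end{lemma}

\begin{proof}
Let $X$ be a set of at least $\delta n$ vertices that are no longer active. No pair from $X$ to the complement of $\Gamma(X)$ has been hit, and at least $|X|(p/4-|\Gamma(X)|)$ such pairs have been marked. By Lemma \ref{lem:potential}, $|\Gamma(X)|\ge p/8\ge2d\delta n$. So the submodular function $g(X)=|\Gamma(X)|-d|X|$ is non-negative on such sets when $\delta n\le|X|\le2\delta n$. Note that $\Gamma(\{v\})$ does not change after $v$ stops being active.

Each rejected vertex $v$ lies in a set $S_v$ with $|S_v|\le\delta n$ and $g(S_v)<0$, whose other elements are accepted. Let $U$ be the union of these sets over the vertices rejected before $v$. The set $U\cap S_v$ consists of at most $\delta n$ accepted vertices, so $g(U\cap S_v)\ge0$. By induction,
$$g(U\cup S_v)\le g(U)+g(S_v)-g(U\cap S_v)<0.$$
The union grows by at most $\delta n$ at a time and its size never lies in $[\delta n,2\delta n]$. Hence fewer than $\delta n$ vertices are rejected.

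There are $O(n)$ rounds, since each hit is preceded by $h$ markings and there are at most $dn$ other picks. So line 4 costs each box $O(q)=o(n)$ hubs. Marks and hits cost it at most $\lceil p/4\rceil$, and line 3 costs it at most $d\delta n$.
\end{proof}

Now split each live box into $5d$ disjoint boxes of size at least $\lfloor p/(10d)\rfloor$. From here on, ``box'' refers to these $M\le10d\delta n$ new boxes, and ``picked'' means picked after Phase 1. Our goal is the following.

\begin{lemma}\label{lem:boxes}
If $c$ is small enough, Enforcer can ensure that one can assign to every box a hub picked from it, with no hub assigned more than $5$ times.
\end{lemma}

We describe Phases 2--4 as though live boxes never run out of hubs, and check this at the end. Let
$$\rho=\lceil(\log\log n)^3\rceil,\qquad L_i=\exp\big((3/2)^i\rho\big),\qquad m_i=n/L_i\qquad(i\ge-1).$$
Let $J$ be the largest integer with $\log L_J\le(\log n)/\rho^2$, and let $\tau$ be the least integer with $(3/2)^\tau\ge20\rho$. Put $I=J+\tau$ and $m_*=n/\sqrt{L_J}$. We will use the following facts freely:
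\begin{gather*}
L_{i+1}=L_i^{3/2},\qquad L_{k+\tau}\ge L_k^{20\rho},\qquad L_{I+1}=n^{o(1)},\\
2^{I+1}\le\log^2n,\qquad \log n=L_{-1}^{o(1)},\qquad \tau+\log J=O(\ell).
\end{gather*}

\subsection*{Phases 2 and 4}
In these phases, when $w$ is picked from $v$, Enforcer finishes $v$ and discards $w$ from all boxes. He keeps divisibility by means of two kinds of steps. Let $m$ be the number of live boxes when a step begins.

A \emph{halving step} lasts for $\lceil m/2\rceil$ picks. Before each of them Enforcer restores divisibility by discarding fewer than $q$ hubs from a live box, using a different box each time.

In a \emph{squaring step} each live box $v$ has an integer $x_v\ge m$ with $|B_v|+x_v\equiv0\pmod q$. Initially $x_v=m$, except that one value is raised by less than $q$ to make $D=\sum_vx_v$ divisible by $q$. Fewer than $q$ discards per box achieve this. Afterwards each discard from $B_u$ raises $x_u$ by one. When $w$ is picked from $v$, discarding $w$ raises the other values by less than $m\le x_v$ in total. If at most $D/q$ boxes are now live, the step ends. Otherwise Enforcer brings the sum over the live boxes back to $D$ by discarding hubs one at a time from boxes with $x_u<q$. Such a box exists because more than $D/q$ boxes are live. The step ends with at most $m^2/q+1$ live boxes.

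Either step costs each live box at most $2q$ hubs, apart from picked hubs. If $m\ge\sqrt q$, a squaring step replaces $2m/q$ by at most its square. If $m<\sqrt q$, it leaves at most one box.

\begin{algorithm}[H]
\caption{Phases 2 and 4}
\begin{description}
\item[Phase 2.] Make halving steps until at most $q/4$ boxes are live, and then squaring steps until at most $m_0$ are live.
\item[Phase 4.] This starts with at most $m_*$ live boxes. Discard all hubs picked so far. Make squaring steps until at most one box is live, and then a halving step.
\end{description}
\end{algorithm}

Phase 2 has $O(\log(n/q)+\log\rho)=O(\ell)$ steps. Since $\log L_J\ge(2\log n)/(3\rho^2)$, Phase 4 has $O(\log\rho)=O(\ell)$ steps. The hubs picked in these two phases are all distinct.

\subsection*{Phase 3}
This phase starts with at most $m_0$ live boxes and runs while more than $m_*$ are live. In outline, each box first searches for a level $k$ at which it obtains three heavily shared hubs. It then tries, at the scales near $k$, to obtain two hubs that join it to a forest. The boxes that fail at all these scales are so sparse that their three shared hubs are enough.

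\paragraph{The route of a box.}
There are \emph{search pools} $\cS_1,\dots,\cS_J$ and \emph{tree pools} $\cT_0,\dots,\cT_I$. A live box is in a pool, or is \emph{waiting} for a pool, or is \emph{exceptional}. A box that is sent to a pool first waits for it.

Each box starts with the pair $(k',k)=(0,J+1)$. While $k-k'\ge2$, it is sent to $\cS_j$ with $j=\lfloor(k'+k)/2\rfloor$. It leaves $\cS_j$ either after three picks there, and then $k$ becomes $j$, or by being \emph{expelled}, and then $k'$ becomes $j$. The final value of $k$ is its \emph{level}. So a box of level $k\le J$ has had three picks in $\cS_k$, and a box of level $k\ge2$ has been expelled from $\cS_{k-1}$.

A box of level $J+1$ becomes exceptional. A box of level $k\le J$ is sent to $\cT_{k-1},\cT_k,\dots,\cT_{k+\tau}$ in turn, moving on whenever it is expelled. Two picks in one tree pool finish it. If it is expelled from $\cT_{k+\tau}$, it is either \emph{dropped} or becomes exceptional, as specified below. One pick finishes a waiting or exceptional box. Thus each box visits $O(\ell)$ pools, none of them twice, and has $O(\ell)$ picks.

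\paragraph{Two graphs.}
When $v$ enters $\cS_j$ we create a \emph{record} $(v,j)$ of index $j$, and we join it to the hubs picked from $v$ during that stay. This defines a bipartite graph $H$ between records and hubs. Let $H_k$ be its subgraph on the hubs and the records of index at most $k$. The stays in the tree pools define graphs $F$ and $F_k$ in the same way. The \emph{height} of a hub is the largest index of a record in its component of $F$, or $-1$ if there is none.

\paragraph{Accounts.}
Each live box has non-negative integers $x_v,y_v,z_v$ such that, whenever Avoider is to pick,
\begin{equation}\label{eq:account}
|B_v|+x_v+y_v+z_v\equiv0\pmod q.
\end{equation}
To \emph{charge} a discard from $B_v$ to one of these accounts is to raise that account by one. To \emph{reset} $v$ is to discard fewer than $q$ hubs so that \eqref{eq:account} holds. One live box is the \emph{treasurer}, and $z_v=0$ for all other boxes.

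Initially $y_v=\lceil n^{0.3}\rceil$, $z_v=0$, and all boxes are sent to their first pool. Whenever a box starts waiting, enters a pool or becomes exceptional, Enforcer discards from it all hubs picked so far, gives $x_v$ a new value and resets it. The new value is
$$s_i=\lceil m_{i-1}\log^3n\rceil$$
on entering $\cT_i$, and $0$ otherwise. Whenever the account $x_v$ of a pool member reaches $q$, it is set to $0$ and $v$ is expelled.

\paragraph{Operations on a pool.}
A pool has at most one \emph{sink}. This is a member, and it keeps the role until it leaves the pool.
\begin{itemize}
\item To \emph{pour $t$ units} into a pool, repeat the following $t$ times, stopping if the pool is empty. If there is no sink, appoint a member of least rank (defined below). Discard a hub from the sink and charge it to $x$.
\item To \emph{withdraw} a member $v$, remove it from the pool and pour $x_v$ units into the pool.
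\item To \emph{close} a hub $w$ in a pool, discard $w$ from all members, charging $x$. If this makes $t>0$ discards, pour $q-t$ units into the pool. Note that $t\le m_0<q$.
\end{itemize}

\paragraph{Ranks and dropping.}
The \emph{label} of a sink is its rank at the moment of its appointment. Let $v$ be a box of level $k$ in $\cT_{k+\tau}$. Its \emph{rank} is one more than the largest label of a dropped box $u$ of level $k$ such that $(u,k)$ and $(v,k)$ are within distance $\rho$ in $H_k$. If there is no such $u$, the rank is $1$. All other pool members have rank $1$.

Suppose such a box $v$ is expelled; we will see that it is then the sink. If its label exceeds $\log n$, it becomes exceptional. Otherwise it is dropped, which means the following. Enforcer finishes $v$. Let $U$ be the ball of radius $\rho$ around $(v,k)$ in $H_k$. For every $j\le k$, he withdraws the members of $\cS_j$ whose current records lie in $U$, counting them as expelled, and he closes the hubs of $U$ in $\cS_j$. From then on no edge of $H_k$ is added at a vertex of $U$, so the ball never changes.

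\begin{algorithm}[H]
\caption{Phase 3: the reply when $w$ is picked from $v$}
\begin{enumerate}
\item If $v$ is waiting, finish it and discard $w$ from all waiting boxes, charging $y$.
\item Else, if $v$ is exceptional, finish it and discard $w$ from all exceptional boxes, charging $x$.
\item Else, if $v\in\cS_j$, add the edge to $H$. From each member of a search pool, discard the hubs within distance $\rho$ of its current record in $H$, charging $y$. If this was the third pick of $v$ in $\cS_j$, withdraw $v$. If $w$ now has at least $L_j$ neighbors of index $j$ in $H$, close $w$ in $\cS_j$.
\item Else $v\in\cT_i$ for some $i$. Let $Z$ be the set of hubs in the component of $w$ in $F$. Then add the edge to $F$ and discard $Z$ from $B_v$. For each $w'\in Z$ and each $j$ from $0$ to the new height of $w$:
\begin{itemize}
\item if $\cT_j$ currently has at most $m_{i-1}$ members, discard $w'$ from them, charging $x$, and lower $x_v$ by the number of these discards;
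\item otherwise close $w'$ in $\cT_j$.
\end{itemize}
If this was the second pick of $v$ in $\cT_i$, withdraw $v$ and finish it.
\item Lower $y_v$ by the number of discards charged to $y$ in this round. Reset $v$ if it is live.
\item Each pool for which at least $n^{0.1}$ boxes are waiting admits all of them, as a \emph{batch}.
\item If at most $m_*$ boxes are live, go to Phase 4. Otherwise discard hubs from the treasurer one at a time, charging $z$, until divisibility holds. A treasurer whose $z$ reaches $q$ \emph{retires}, and its $z$ is set to $0$. A retired or finished treasurer is replaced by a live box that has never been treasurer.
\end{enumerate}
\end{algorithm}

Lines 6 and 7 are also carried out at the start of the phase.

\begin{lemma}\label{lem:graphs}
The graph $H$ has no cycle of length at most $\rho$, and every ball of radius $\rho$ in $H_k$ has at most $L_k^{2\rho}$ vertices. The graph $F$ is a forest, and each of its components has at most $\log^2n$ hubs.
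\end{lemma}

\begin{proof}
The discards in line 3 prevent short cycles in $H$. A hub that has been closed in $\cS_j$ is never picked there again, because new members discard all picked hubs. So $H_k$ has maximum degree at most $\sum_{j\le k}\lceil L_j\rceil\le2L_k$, which gives the bound on balls.

We claim that no member of $\cT_j$ holds a hub of height at least $j$ when Avoider picks. This is true on admission. Given the claim, a pick of $w$ in $\cT_i$ joins a record of index $i$ to a component all of whose records have smaller index. Only the hubs of $Z$ change height, so line 4 preserves the claim.

It follows that $F$ is a forest and that each component of $F_j$ has at most one record of index $j$. This record has degree at most $2$, so deleting it leaves at most two components of $F_{j-1}$. By induction a component of $F_j$ has at most $2^{j+1}\le\log^2n$ hubs.
\end{proof}

\begin{lemma}\label{lem:counts}
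At most $m_i$ boxes ever enter $\cT_i$, for each $i$. At most $2m_J$ boxes become exceptional. The accounts $x_v$ stay non-negative, and only sinks are expelled from tree pools.
\end{lemma}

\begin{proof}
We use induction on the rounds. Consider the play up to the start of line 6 in some round, and assume that at most $m_i$ boxes have entered $\cT_i$ so far, for each $i$. We prove the other assertions, and show that at most $m_i$ boxes have been sent to $\cT_i$.

During a stay in $\cT_i$, line 4 lowers $x_v$ by at most $2(I+1)m_{i-1}\log^2n\le s_i$. So $x_v\ge0$. Call a unit in the account $x$ of a member of $\cT_i$ its \emph{own} if it did not come from a pour. A member receives $s_i$ own units on admission, and at most one for each hub of height at least $i$. There are at most $\log^2n\sum_{j\ge i}m_j\le s_i$ such hubs. So it receives at most $2s_i<q$ own units, and only sinks are expelled.

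Fix $i$ and $t\ge1$. Let $N_t$ be the number of boxes that have had rank at least $t$ in $\cT_i$. Let $E_t$ be the number of sinks with label at least $t$ that have been expelled from $\cT_i$. We claim that
\begin{equation}\label{eq:expel}
E_t\le N_tL_i^{-0.6}+2n^{0.9}.
\end{equation}
The batches admitted to $\cT_i$ start at most $n^{0.9}$ periods, each lasting until the next batch. The \emph{tail} of a period is the part of it, if any, that begins with its first appointment of a sink of rank at least $t$. Ranks never decrease and no box enters during a period. So during a tail all members have rank at least $t$.

When a tail begins there is no sink, so the members hold only own units. Each expulsion in the tail uses up $q$ units. These come from three sources: the pour in progress when the tail begins, the pours of later closings in the tail, and the own units of members that leave during the tail. Each pour has fewer than $q$ units. At most one sink appointed in a tail is expelled after it. Hence
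$$E_t\le2n^{0.9}+K+2s_iN_t/q,$$
where $K$ is the number of closings in $\cT_i$ that begin during tails.

If a pick in $\cT_j$ causes such a closing, then $m_{j-1}<N_t\le m_i$. Thus $j\ge i+2$ and
$$m_j=\frac{m_{j-1}}{\sqrt{L_{j-1}}}\le\frac{N_t}{\sqrt{L_{i+1}}}\le\frac{N_t}{L_{i-1}}.$$
The picks in $\cT_j$ cause at most $2m_j\log^2n$ closings in $\cT_i$. Therefore $K+2s_iN_t/q\le(\log n)^{O(1)}N_t/L_{i-1}$. Since $L_{i-1}=L_i^{2/3}$, this proves \eqref{eq:expel}. Taking $t=1$ and using $m_{i+1}=m_iL_i^{-1/2}$, we see that $o(m_{i+1})$ boxes have been expelled from $\cT_i$.

Next consider $\cS_j$. Every unit in the accounts $x$ of its members was created by a closing, and a closing creates at most $q$ units. So the number of expulsions from $\cS_j$ is at most the number of closings in it plus the number of withdrawals caused by drops. Line 3 makes at most $3m_0/L_j=o(m_j)$ closings. At most $m_{k+\tau}$ boxes of level $k$ are dropped, so drops cause at most
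$$\sum_{k\ge j}m_{k+\tau}L_k^{2\rho}\le\sum_{k\ge j}nL_k^{-18\rho}=o(m_j)$$
closings and withdrawals. Hence $o(m_j)$ boxes have been expelled from $\cS_j$.

For $i\ge1$, a box sent to $\cT_i$ has been expelled from $\cS_i$ or from $\cT_{i-1}$. So there are at most $m_i$ such boxes. For $i=0$ this bound is trivial.

Finally, $o(m_J)$ boxes have level $J+1$. For $k\le J$ and $i=k+\tau$, Lemma \ref{lem:graphs} gives $N_{t+1}\le L_k^{2\rho}E_t$. Since $L_i^{0.6}\ge L_k^{12\rho}$, inequality \eqref{eq:expel} yields $E_{t+1}\le E_t/3+2n^{0.9}$. So $E_t\le4n^{0.9}$ for $t>\log n$. In total at most $o(m_J)+4Jn^{0.9}\le2m_J$ boxes are exceptional.
\end{proof}

\begin{lemma}\label{lem:treasurer}
The accounts $y_v$ stay non-negative, and a new treasurer is always available in line 7.
\end{lemma}

\begin{proof}
Line 1 makes at most $(2I+1)n^{0.1}$ discards. For each discard charged to $y$ in line 3, both the hub and the record are within distance $\rho$ of $w$, so there are at most $L_J^{4\rho}=n^{o(1)}$ of them. Thus line 5 lowers $y_v$ by at most $n^{0.2}$ per pick, and $y_v$ stays non-negative. The sum of $y_v$ over all boxes of this phase, live or finished, is constant and at most $n^{1.3}$.

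Call a round \emph{irregular} if in it a batch is admitted, a pool becomes empty, or an exceptional box has a pick. There are at most $2(2I+1)n^{0.9}+2m_J\le3m_J$ irregular rounds. In any other round the sum of $x_v$ over the live boxes does not change modulo $q$. Indeed, an expulsion of a sink at $x=q$ lowers it by $q$, a closing raises it by $0$ or $q$, and withdrawals and the payments in line 4 preserve it.

By \eqref{eq:account}, after line 7 the treasurer's account satisfies $z\equiv-\sum_v(x_v+y_v)\pmod q$, where the sum is over the live boxes. View this residue as a counter that moves forward around $\mathbb Z_q$. At the start, and in each irregular round, it moves by less than $q$. In any other round it moves by at most the sum of $y_v$ over the boxes finished in that round. A treasurer retires only when the counter reaches or passes $0$. So there are at most $3m_J+1+n^{1.3}/q<m_*$ retirements, while more than $m_*$ boxes are live.
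\end{proof}

It remains to find hubs for the dropped boxes. The idea of keeping the set of failures locally sparse is in the spirit of Beck \cite{Beck}.

\begin{lemma}\label{lem:dropped}
One can assign distinct hubs to the dropped boxes, giving each a hub that was picked from it.
\end{lemma}

\begin{proof}
Identify a dropped box $v$ of level $k$ with its record $(v,k)$ in the final graph $H$. This record has degree $3$.

Two dropped boxes of level $k$ within distance $\rho$ in $H_k$ have different labels. Indeed, suppose $u$ was dropped before $v$. The ball around $u$ has not changed since then, so it already contained $v$. Both were sinks of $\cT_{k+\tau}$, so $v$ was appointed after $u$ was dropped. Its rank then exceeded the label of $u$.

We show that every non-empty set $X$ of dropped boxes has a member with a hub adjacent to no other member. The lemma then follows by induction on $|X|$. Suppose that some $X$ has no such member, and let $a=\lceil\log_2\log n\rceil+1$. Starting from any member, grow a binary tree as follows. At each box, take two of its hubs other than the one leading to its parent. For each of the two, take as a child another member of $X$ adjacent to it. Stop after $aJ$ generations. Since $4aJ\le\rho$, Lemma \ref{lem:graphs} shows that all boxes in this tree are distinct.

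Suppose we have such a tree of depth $ak$, with $k\ge1$, whose boxes have level at most $k$. Any two of them are within distance $\rho$ in $H_k$. Those of level $k$ therefore have different labels, so there are at most $\log n<2^a$ of them. One of the $2^a$ disjoint subtrees rooted at depth $a$ contains none. This subtree has depth $a(k-1)$, and its boxes have level at most $k-1$. Starting from $k=J$, we arrive at a box of level at most $0$, a contradiction.
\end{proof}

\noindent\textbf{Proof of Lemma \ref{lem:boxes}.}
At most $M+O(\ell m_0)\le M+q$ hubs are picked in Phases 2--4. Apart from these, a live box loses $O(\ell q)$ hubs in Phases 2 and 4. In Phase 3 it loses fewer than $q$ in each of its $O(\ell)$ resets, fewer than $2q$ through pours in each of its $O(\ell)$ pools, and at most $q$ as treasurer. So while live it loses at most $M+\kappa\ell q$ hubs, where $\kappa$ is an absolute constant. With $c=\gamma/(300d\kappa)$ we have
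$$M+\kappa\ell q\le\frac{\gamma n}{50d}<\Big\lfloor\frac p{10d}\Big\rfloor.$$
Thus no live box is ever empty, all discards can be made, and the game continues until every box is finished.

A box is finished in one of five ways: in Phase 2 or 4, while waiting, while exceptional, by two picks in a tree pool, or by being dropped. We assign distinct hubs within each class. In the first three classes use the last pick. These hubs are distinct, because each is discarded from all boxes that are in the same state or enter it later. For the fourth class, root every tree of $F$ that has an edge at one of its hubs, and assign to each record of degree $2$ its child. For the fifth class use Lemma \ref{lem:dropped}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:enforcer}.}
Part (b) was proved above. Every vertex was accepted, or was rejected and finished in Phase 1, or had its box split into $5d$ boxes. Let $|S|\le\delta n$. Some subset $S'$ with $|S'|\ge|S|/3$ has all its vertices of the same kind. At least $d|S'|$ vertices are joined to $S'$ by Avoider's edges. This follows from line 2 of Phase 1, line 3 of Phase 1 and Lemma \ref{lem:boxes}, respectively. Hence $|N(S)|\ge d|S|/3-|S|=C|S|$. \qed

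\section{Avoiding a perfect matching}
In this section $G$ and $b$ are as in Theorem \ref{thm:avoider}. Put $q=b+1$, $k_0=\lceil n/q\rceil\le\ell+1$ and $\lambda=\log n$. Neighborhoods are taken in Avoider's graph, and $\phi(v)$ is the number of free edges at $v$. We look only at positions in which Avoider is to move or the game is over. An independent set $S$ of $G$ is \emph{$k$-bounded} if $\phi(v)\le kq$ for all $v\in S$. Its \emph{deficit} is then
$$D(S)=\sum_{v\in S}\big(kq-\phi(v)\big).$$

\begin{lemma}\label{lem:shrink}
Let $k\ge1$ and let $S$ be $k$-bounded with deficit $D$. Avoider can reach a position with a $(k-1)$-bounded set $S'\subseteq S$ of size at least $D/(kq)-1$, without claiming an edge at $S'$.
\end{lemma}

\begin{proof}
She claims edges that miss $S$ for as long as possible. Call a position a \emph{stop} if no such edge is free. If at a stop some $v\in S$ has $\phi(v)>(k-1)q$, she deletes $v$ from $S$ and continues. Otherwise she takes $S'=S$.

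At a stop the total number of free edges is $kq|S|-D(S)$. While the game lasts, this number has the same residue modulo $q$ at all her turns. So $D(S)$ has the same residue at all stops. Deleting $v$ lowers $D(S)$ by less than $q$, and claiming edges does not lower it. Hence $D(S)$ does not decrease from one stop to the next, except by less than $q$ when the game ends. Therefore $kq|S'|\ge D-q$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $1\le k\le k_0$, let $S$ be $k$-bounded with $|S|\ge n^{0.9}$, and let $n^{0.9}\le h\le n$. Put $\nu=|N(S)|$. Avoider can reach a position with a $(k-1)$-bounded set $S'$ such that either
\begin{itemize}
\item[(i)] $|S'|\ge|S|/\lambda$ and $|N(S')|\le\nu+h$, or
\item[(ii)] $|S'|\ge|S|h/(\lambda n)$ and $|N(S')|\le\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
She first claims edges that miss $S$ until none is free. She then chooses a set $T\subseteq V(G)\setminus S$ with $|T|\le h$ such that every $v\in S$ with $\phi(v)\ge q/2$ has at least $hq/(8n)$ free edges to $T$. Such a set exists by Lemma \ref{lem:chernoff}: include each vertex with probability $h/(2n)$. Next she claims edges between $S$ and $T$ until none is free. Suppose this takes her $P$ moves.

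If $P\ge|S|/2$, then $D(S)\ge(P-1)q$, since every edge claimed in these rounds meets $S$. Lemma \ref{lem:shrink} gives a set of size at least $(|S|/2-1)/k-1$, and (i) holds.

Otherwise let $U$ be the set of vertices of $S$ that these $P$ edges miss, so that $|U|\ge|S|/2$. Each $v\in U$ either had $\phi(v)<q/2$ or has lost at least $hq/(8n)$ free edges. So $D(U)\ge|S|hq/(16n)$. Applied to $U$, Lemma \ref{lem:shrink} gives a set of size at least $|S|h/(16kn)-1$, and (ii) holds.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:avoider}.}
For $i=0,\dots,k_0$, Avoider reaches a position with a $(k_0-i)$-bounded set $S$ and integers $k_0\le\alpha<\beta\le k_0+2^{k_0}$ such that
$$\beta-\alpha=2^{k_0-i},\qquad|S|\ge n\lambda^{-i-2\cdot3^\alpha},\qquad|N(S)|\le in\lambda^{-3^\beta}.$$
Since $2^{k_0}\le2(\log\log n)^{\log2}=o(\log\log n)$, all these powers of $\lambda$ are $n^{-o(1)}$. For $i=0$ take the given independent set, $\alpha=k_0$ and $\beta=k_0+2^{k_0}$.

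Given such a position with $i<k_0$, let $\sigma=(\alpha+\beta)/2$ and apply Lemma \ref{lem:dichotomy} with $h=n\lambda^{-3^\sigma}$. In case (i) replace $\beta$ by $\sigma$. In case (ii) replace $\alpha$ by $\sigma$, and note that $2\cdot3^\alpha+3^\sigma\le2\cdot3^\sigma$. In both cases the conditions hold for $i+1$.

At the end no free edge meets $S$, and $\beta=\alpha+1$. So in the final graph $|N(S)|/|S|\le k_0\lambda^{k_0-3^\alpha}\le k_0/\lambda<1$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}.}
An independent set $S$ with $|N(S)|<|S|$ rules out both a perfect matching and a Hamilton cycle. So Theorem \ref{thm:avoider} gives the upper bounds.

For even $n$, the graph $T_r(n)$ has a spanning bipartite subgraph $G$ with sides of size $n/2$ and minimum degree at least $0.3n$. For $r\ge3$, split each part as evenly as possible to obtain it. Apply Theorem \ref{thm:enforcer} to $G$ with $\gamma=0.3$, $C=1$ and $\eta=\delta/20$. Suppose Avoider's edges in $G$ contain no perfect matching. By Hall's theorem there are non-empty sets $X,Y$ on opposite sides with $|X|+|Y|>n/2$ and none of her edges between them. Say $|X|\le|Y|$. Then $|N(X)|<|X|$, so $|X|>\delta n$ by (a). Also $|Y|>n/4$, so $e_G(X,Y)\ge0.05n|X|\ge\eta n^2$. This contradicts (b).

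For Hamiltonicity, let $C\ge2$ be an integer as in Theorem \ref{thm:expander}, and let $r\ge r_0=4C$. Apply Theorem \ref{thm:enforcer} to $T_r(n)$ with $\gamma=1/2$ and $\eta=\delta/(5C)$. We may assume $\delta\le1/(2C)$. By (b), Avoider has an edge between any disjoint sets $X,Y$ with $|X|\ge\delta n$ and $|Y|\ge n/(2C)$. In particular, if $\delta n\le|X|<n/(2C)$, then $|N(X)|\ge n-n/C\ge C|X|$. Together with (a), this gives the hypotheses of Theorem \ref{thm:expander}. \qed

\section{Concluding Remarks}
1. The arcs of the complete digraph on $n$ vertices correspond to the edges of $K_{n,n}$ minus a perfect matching. Spanning unions of disjoint directed cycles correspond to perfect matchings, and the proof of Theorem \ref{thm:main} applies to this board unchanged. So both thresholds for a directed cycle factor have order $n/\ell$. In particular, Avoider can avoid a directed Hamilton cycle whenever $b\ge2n/\ell$.

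\medskip\noindent
2. For Hamilton cycles in $T_r(n)$ with $r<r_0$, and for directed Hamilton cycles, we have proved only the upper bound. A bipartite version of Theorem \ref{thm:expander} would give the matching lower bound for $r=2$ through Theorem \ref{thm:enforcer}.

\medskip\noindent
3. We have made no attempt to optimize the constants. We do not know whether $f^-=(1+o(1))f^+$ for the perfect matching game on $K_{n,n}$.

\end{document}
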